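\documentclass[12pt,english]{amsart}
\usepackage{amssymb,amsmath,booktabs,float}
\usepackage[text={6.5in,8.5in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ind}{\mathcal I}
\newcommand{\Ded}{\mathcal D}
\newcommand{\HSP}{\operatorname{HSP}}
\newcommand{\Nbar}{\overline{\mathbb N}_{>0}}
\newcommand{\CI}[1]{\ensuremath{(\mathrm I_{#1})}}
\newcommand{\CD}[1]{\ensuremath{(\mathrm D_{#1})}}

\begin{document}

\title[A short proof of the general rank spectrum theorem]{A short proof of the general rank spectrum theorem for inductive and deductive sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

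\begin{abstract}
Caviglia, Goswami, Janelidze, Mesiti and Shaumbwa attach an inductive and a deductive rank to each variety with a distinguished constant, and determine which pairs of ranks occur. We give a short, self-contained proof of their theorem, including its assertion about finite generators. One construction produces every pair of positive or infinite ranks: the independent product of a unary algebra and an Ockham algebra with constants. The upper bounds follow directly from a few identities, and the proof needs neither congruence permutability nor duality theory.
\end{abstract}

\maketitle

\section{Introduction}

The congruence classes of an algebra were characterised by Mal'tsev \cite{Mal54} (see also \cite{AU92}). In the presence of a constant $0$, a subset $I$ containing $0$ is such a class exactly when
\[
q(\vec a)\in I\quad\Longleftrightarrow\quad q(\vec 0)\in I
\]
for all polynomials $q$ and all tuples $\vec a$ from $I$. Caviglia, Goswami, Janelidze, Mesiti and Shaumbwa \cite{CGJMS} turn the two implications into operators on subsets, called \emph{induction} and \emph{deduction}:
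\begin{align*}
\Ind(I)&=\{q(\vec a)\mid \vec a\in I^m,\ q(\vec 0)\in I\},\\
\Ded(I)&=\{q(\vec 0)\mid \vec a\in I^m,\ q(\vec a)\in I\}.
\end{align*}
Here $q$ is any polynomial of any arity $m\geqslant1$. The \emph{inductive rank} of a variety is the least $n\geqslant0$ for which $\Ind^n$ and $\Ind^{n+1}$ agree on all non-empty subsets of all its members, or $\infty$ if there is no such $n$. Using $\Ded$ instead gives the \emph{deductive rank}. According to the \emph{general rank spectrum theorem} \cite[Theorem~3.1]{CGJMS}, the possible pairs of these ranks form the set
\[
\{(0,0),(0,1)\}\ \cup\ \bigl(\Nbar\bigr)^2,
\qquad \Nbar=\{1,2,3,\ldots\}\cup\{\infty\},
\]
and each pair of positive integers belongs to the variety generated by some finite algebra of finite signature. The aim of this paper is to prove that theorem more simply.

The proof in \cite{CGJMS}, which is the only earlier one known to us, uses three families of varieties and two further examples for the infinite ranks. Semilattices with operators give the pairs $(i,1)$, through a normal form for derivations. Cornish algebras give the pairs $(1,d)$, through an analysis of the dual spaces of all finite members of a variety. These two families are not multiplied together, and indeed a rank of an independent product can exceed that of both factors \cite[Example~3.12]{CGJMS}. Instead, each is combined with a third family, of pair $(r,r)$, whose treatment rests on the theory of $(r+1)$-permutable congruences \cite{HM73}.

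We obtain every pair $(i,d)\in(\Nbar)^2$ from the single formula
\begin{equation}\label{EqIntro}
\HSP(X_i\boxtimes L_d),
\end{equation}
where $\boxtimes$ is the independent product. There are three simplifications. First, we bound the ranks by two conditions on relations which always pass to independent products, so the third family is no longer needed. Second, $X_i$ is a unary algebra, and its inductive bound is a count of constant terms. Third, $L_d$ is a distributive lattice with one order-reversing operation and constants $c_0,\ldots,c_d$. Four identities give its deductive bound by a short calculation, valid throughout the variety it generates.

Several ingredients are taken from \cite{CGJMS}. These are the treatment of rank zero, the use of the independent products of Gr\"atzer, Lakser and P\l onka \cite{GLP69}, the description of induction by powers of a relation, and Lemma~\ref{LemOckham}. So are the two mechanisms which slow the processes down: an operation $g$ becomes available to induction only once $g(0)$ has been reached, and an order-reversing operation passes deduction from one level to the next. Everything we use is proved below.

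Section~\ref{SecBounds} introduces the two conditions and shows that products preserve them. Section~\ref{SecSpectrum} constructs the factors in \eqref{EqIntro} and proves the theorem.

\tableofcontents

\section{Relational bounds for induction and deduction}\label{SecBounds}

All algebras have a distinguished constant $0$. The letters $j,k,t$ denote non-negative integers, even when they are bounded by a parameter which may be $\infty$. For a relation $S$ on an algebra $A$ and a subset $I$, put
\[
SI=\{x\mid xSa\text{ for some }a\in I\},\qquad
IS=\{y\mid aSy\text{ for some }a\in I\}.
\]
We abbreviate $\{a\}S$ to $aS$, and write $S^k$ for the $k$-fold composite of $S$.

As in \cite{CGJMS}, reflexive subalgebras of $A^2$ are called \emph{semicongruences}, and $R_I$ is the least semicongruence containing $I\times\{0\}$. For non-empty $I$, it consists of the pairs $(q(\vec a),q(\vec0))$ with $q$ a polynomial and $\vec a$ a tuple from $I$. Hence
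\[
\Ind(I)=R_II,\qquad \Ded(I)=IR_I.
\]
The relation $R_I$ grows with $I$, so both operators are monotone, and both contain their input. We reserve the notation
\[
I_t=\Ded^t(I),\qquad I_\infty=\bigcup_t I_t
\]
for the stages of deduction. Tracing an element back through these stages gives
\begin{equation}\label{EqTrace}
I_{t+1}\subseteq I\,R_{I_t}^{\,t+1}.
\end{equation}
For $n\in\Nbar$, we say that induction from $I$ \emph{takes at least $n$ steps} if $\Ind^t(I)\ne\Ind^{t+1}(I)$ for all $t<n$, and likewise for deduction. The corresponding rank of any variety containing $A$ is then at least $n$.

\subsection{Two sufficient conditions}

The following conditions keep track of both ends of a chain of related elements. This is what allows them to be checked coordinatewise in a product.

\begin{definition}
For a positive integer $n$, an algebra satisfies \CI n, respectively \CD n, if for each of its non-empty subsets $I$,
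\begin{align*}
\CI n\qquad & R_I^{\,n+1}=R_I^{\,n};\\
\CD n\qquad & aR_{I_\infty}^{\,k}\subseteq aR_{I_{n-1}}
\quad\text{for all $a\in I$ and all $k$.}
\end{align*}
By convention, every algebra satisfies \CI\infty\ and \CD\infty.
\end{definition}

Each condition becomes weaker as $n$ increases. The first half of the next lemma is also contained in \cite[Theorem~2.9]{CGJMS}.

\begin{lemma}\label{LemBounds}
If all members of a variety satisfy \CI n, its inductive rank is at most $n$. If they all satisfy \CD n, its deductive rank is at most $n$.
\end{lemma}

\begin{proof}
We may assume that $n$ is finite. Under \CI n, the semicongruence $S=R_I^{\,n}$ is transitive. The set $J=SI$ therefore satisfies $J\times\{0\}\subseteq S$, whence $R_J\subseteq S$ and $\Ind(J)=J$. As $I\subseteq J$, monotonicity gives
\[
\Ind^{n+1}(I)\subseteq J=R_I^{\,n}I\subseteq\Ind^n(I).
\]
Under \CD n, inclusion \eqref{EqTrace} gives $I_{n+1}\subseteq IR_{I_\infty}^{\,n+1}\subseteq IR_{I_{n-1}}=I_n$.
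\end{proof}

\subsection{Independent products}

Let $A$ and $B$ be algebras, possibly of different signatures. Their \emph{independent product} $A\boxtimes B$ is the set $A\times B$ with distinguished constant $(0,0)$ and the operations
\[
(a_1,b_1)*(a_2,b_2)=(a_1,b_2),\qquad
(\vec a,\vec b)\mapsto(f(\vec a),0),\qquad
(\vec a,\vec b)\mapsto(0,g(\vec b)),
\]
where $f$ and $g$ run through the basic operations of $A$ and $B$, constants included. Write $\pi_A,\pi_B$ for the projections. Part~(1) below is the classical decomposition of \cite{GLP69}, and part~(2) appears in the proof of \cite[Theorem~3.5]{CGJMS}.

\begin{lemma}\label{LemProduct}
For any algebras $A$ and $B$:
\begin{enumerate}
\item every member of $\HSP(A\boxtimes B)$ is isomorphic to some $A_1\boxtimes B_1$ with $A_1\in\HSP(A)$ and $B_1\in\HSP(B)$;
\item on non-empty subsets of $A\boxtimes B$, both projections commute with $\Ind$ and with $\Ded$;
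\item if $A$ and $B$ both satisfy \CI n, or both satisfy \CD n, then so does $A\boxtimes B$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subset closed under $*$ is the product of its projections. Thus the subalgebras of $A\boxtimes B$ are exactly the products of a subalgebra of $A$ and a subalgebra of $B$. Also $(A\boxtimes B)^K\cong A^K\boxtimes B^K$ for every set $K$. Applying these facts to the square, we see that the semicongruences of $A\boxtimes B$ are the products of semicongruences of the factors, and similarly for congruences. Powers, subalgebras and quotients are therefore all formed factorwise, which proves~(1).

For non-empty $I$, it also follows that
\begin{equation}\label{EqProduct}
R_I=R_{\pi_AI}\times R_{\pi_BI}.
\end{equation}
Hence $\pi_A\Ded(I)\subseteq\Ded(\pi_AI)$. Conversely, if $(a,b)\in I$ and $aR_{\pi_AI}\,y$, then $(a,b)R_I(y,b)$ by reflexivity, so equality holds. The same argument applies to $\Ind$ and to $\pi_B$, proving~(2).

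Powers of a product relation are computed coordinatewise, so \eqref{EqProduct} proves (3) for \CI n. By~(2), we have $\pi_A(I_t)=(\pi_AI)_t$ and $\pi_A(I_\infty)=(\pi_AI)_\infty$, and likewise for $B$. Applying \eqref{EqProduct} to $I_\infty$ and $I_{n-1}$ now proves (3) for \CD n.
\end{proof}

\section{The general rank spectrum theorem}\label{SecSpectrum}

In a \emph{rank pair}, the inductive rank is listed first.

\begin{theorem}[{\cite[Theorem~3.1]{CGJMS}}]\label{ThmMain}
A pair is the rank pair of some variety with a distinguished constant if and only if it belongs to
\[
\{(0,0),(0,1)\}\ \cup\ \bigl(\Nbar\bigr)^2.
\]
When both coordinates are positive integers, the variety can be chosen to have a finite signature and to be generated by one finite algebra.
\end{theorem}

After disposing of rank zero, we construct one algebra for each coordinate and multiply the two.

\subsection{Pairs with a zero coordinate}

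Here we follow \cite[Theorem~3.2]{CGJMS}.

\begin{lemma}\label{LemZero}
The rank pairs with a zero coordinate are exactly $(0,0)$ and $(0,1)$.
\end{lemma}

\begin{proof}
Since $0\in\Ded(\{a\})$ for every $a$, only a trivial variety has deductive rank zero, and its pair is $(0,0)$.

Now let a non-trivial variety have inductive rank zero, and let $f$ be an $m$-ary basic operation. In the free algebra on $x_1,\ldots,x_m$, the set $\{x_1,\ldots,x_m,f(\vec0)\}$ is fixed by $\Ind$, so it contains $f(\vec x)$. Thus every basic operation is a projection or is constant. All reflexive relations are then compatible, so $\Ind(I)=I$ and $\Ded(I)=I\cup\{0\}$ for non-empty $I$, and the pair is $(0,1)$. The last calculation applies to pointed sets, so this pair occurs.
\end{proof}

\subsection{Unary algebras and inductive rank}

For $n\in\Nbar$, let $X_n$ be the set of integers $x$ with $0\leqslant x\leqslant2n$, equipped with the constant $0$ and the unary operations
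\[
g_j(x)=\begin{cases}2j+2,&x=2j+1,\\ \max\{x,2j\},&x\ne2j+1,\end{cases}
\qquad 0\leqslant j<n.
\]
Thus $g_j$ rounds its argument up to the set $\{x\in X_n\mid x\geqslant2j,\ x\ne2j+1\}$. These sets decrease as $j$ increases, so $X_n$ satisfies the identities
\begin{equation}\label{EqUnaryIdentities}
g_j(g_k(x))=g_{\max\{j,k\}}(x),\qquad g_0(0)=0.
\end{equation}

\begin{theorem}\label{ThmUnary}
Every member of $\HSP(X_n)$ satisfies \CI n\ and \CD1. Induction from some non-empty subset of $X_n$ takes at least $n$ steps.
\end{theorem}

\begin{proof}
Let $A\in\HSP(X_n)$, and let $G$ consist of the maps $g_j$ and the identity map of $A$. By \eqref{EqUnaryIdentities}, we have $hg\in\{g,h\}$ for all $g,h\in G$; in particular, $hh=h$. Since $G$ is a monoid and the operations are unary, for every $I\subseteq A$ we have
\begin{equation}\label{EqUnaryRelation}
R_I=\{(x,x)\mid x\in A\}\cup\{(g(x),g(0))\mid g\in G,\ x\in I\}.
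\end{equation}

\emph{The inductive bound.}
In a shortest chain $x_0R_Ix_1R_I\cdots R_Ix_k$ from one given element to another, all entries are distinct. By \eqref{EqUnaryRelation}, each of $x_1,\ldots,x_k$ has the form $g(0)$ with $g\in G$. As $g_0(0)=0$, there are at most $n$ such elements. Hence $k\leqslant n$, which gives \CI n.

\emph{The deductive bound.}
For $a\in I$, put
\[
T=\{a\}\cup\{g(0)\mid g\in G,\ g(a)=a\}.
\]
Then $a\in T\subseteq aR_I$. Condition \CD1\ will follow if $TR_{I_\infty}\subseteq T$, so by \eqref{EqUnaryRelation} it suffices to show that $h(x)\in T$ implies $h(0)\in T$, for $h\in G$ and $x\in A$. If $h(x)=a$, then $h(a)=a$, so $h(0)\in T$. Otherwise $h(x)=g(0)$ for some $g\in G$ fixing $a$. If $hg=g$, then $h$ also fixes $a$, so again $h(0)\in T$. If $hg=h$, then
\[
h(0)=hg(0)=hh(x)=h(x)\in T.
\]

\emph{Sharpness.}
Put $E_t=\{x\in X_n\mid x\text{ is odd or }x\leqslant2t\}$, and let $t<n$. We have $g_j(0)\in E_t$ exactly when $j\leqslant t$. Moreover, $g_j(x)\in\{x,2j,2j+2\}$ and $g_t(2t+1)=2t+2$. Therefore \eqref{EqUnaryRelation} gives $\Ind(E_t)=E_{t+1}\ne E_t$, and induction from $E_0$ takes at least $n$ steps.
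\end{proof}

\subsection{Ockham algebras and deductive rank}

An \emph{Ockham algebra} \cite{Ber77,Urq79} is a bounded distributive lattice with a unary operation satisfying
\[
(x\wedge y)'=x'\vee y',\qquad (x\vee y)'=x'\wedge y',\qquad 0'=1,\qquad 1'=0.
\]
We distinguish its least element $0$. Further constants may be named, since they do not affect semicongruences. Call a lattice ideal \emph{closed} if it contains $u''$ whenever it contains $u$, and let $\overline I$ be the least closed ideal containing $I$. The next lemma is a special case of the calculation in \cite[Lemma~3.9]{CGJMS}.

\begin{lemma}\label{LemOckham}
For a non-empty subset $I$ of an Ockham algebra, $R_I$ is transitive, and for $a\in I$,
\begin{equation}\label{EqOckham}
aR_Iy\quad\Longleftrightarrow\quad
y\wedge u'\leqslant a\ \text{ for some }u\in\overline I.
\end{equation}
\end{lemma}

\begin{proof}
Write $xS_uy$ when $y\wedge u'\leqslant x\leqslant y\vee u$. Each $S_u$ is reflexive, transitive and, by distributivity, compatible with $\wedge$ and $\vee$. It grows with $u$, and $xS_uy$ implies $x'S_{u\vee u''}\,y'$. The directed union $S=\bigcup_{u\in\overline I}S_u$ is therefore a transitive semicongruence. It contains $I\times\{0\}$, so $R_I\subseteq S$.

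Conversely, $\{u\mid uR_I0\}$ is a closed ideal containing $I$, so it contains $\overline I$. If $xS_uy$ with $u\in\overline I$, then the polynomial
\[
q(z)=(x\wedge y)\vee(x\wedge z)\vee(y\wedge z')
\]
gives $(x,y)=(q(u),q(0))\in R_I$. Hence $R_I=S$. For $a\in I$, the inequality $a\leqslant y\vee u$ can be arranged by replacing $u$ with $u\vee a$, and this yields \eqref{EqOckham}.
\end{proof}

For $n\in\Nbar$, let $P_n$ be the ordered set with points $s$, $r$ and $p_j,q_j$ for $1\leqslant j\leqslant n$, whose only strict inequalities are
\[
s<r,\qquad p_j<r,\qquad p_j<q_j.
\]
Reading $p_0$ as $r$, define $\sigma\colon P_n\to P_n$ by
\[
\sigma(q_j)=p_{j-1},\qquad \sigma(p_j)=r\quad(1\leqslant j\leqslant n),\qquad \sigma(r)=\sigma(s)=s.
\]
The three displayed inequalities are sent to $s\geqslant s$, $r\geqslant s$ and $r\geqslant p_{j-1}$, so $\sigma$ reverses the order. Consequently the upward-closed subsets of $P_n$ form an Ockham algebra $L_n$ under intersection, union and
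\[
x'=P_n\setminus\sigma^{-1}(x).
\]
This is the usual way of constructing Ockham algebras \cite{Urq79}. For $t\leqslant n$, define elements of $L_n$ by
\[
b_t=\{r\}\cup\{p_j,q_j\mid1\leqslant j\leqslant t\},\qquad c_t=b_t\cup\{s\}.
\]
When $n$ is finite, we add $c_0,\ldots,c_n$ to the signature as constants. Then $L_n$ satisfies
\begin{equation}\label{EqLevels}
c_t''=1,\qquad c_0\leqslant x'\vee x'',\qquad
c_{t+1}\wedge c_t'=0\quad(t<n),\qquad c_n=1.
\end{equation}
Indeed, these hold, in order, because $\sigma^2(P_n)\subseteq\{s,r\}$, because $\sigma$ and $\sigma^2$ agree on $c_0=\{s,r\}$, because $\sigma(c_{t+1})\subseteq c_t$, and because $c_n=P_n$.

\begin{theorem}\label{ThmOckham}
Every member of $\HSP(L_n)$ satisfies \CI1\ and \CD n. Deduction from the singleton $\{b_0\}$ in $L_n$ takes at least $n$ steps.
\end{theorem}

\begin{proof}
Condition \CI1\ is the transitivity in Lemma~\ref{LemOckham}. Together with \eqref{EqTrace}, it gives
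\begin{equation}\label{EqAnchors}
I_{t+1}=IR_{I_t},\qquad I_\infty\subseteq IR_{I_\infty}.
\end{equation}

\emph{The deductive bound.}
Let $n$ be finite, and let $I$ be a non-empty subset of an algebra in $\HSP(L_n)$. The identities \eqref{EqLevels} hold in this algebra. For $t\leqslant n$, put
\[
K_t=\{x\mid c_t\wedge x\in\overline{I_t}\}.
\]
This is a lattice ideal containing $\overline{I_t}$. It is closed, because $x''=(c_t\wedge x)''\in\overline{I_t}$ for $x\in K_t$. We show by induction on $t$ that $I_\infty\subseteq K_t$.

For $t=0$, it suffices to check that $\Ded(K_0)\subseteq K_0$, since $I\subseteq K_0$. If $y\in\Ded(K_0)$, then \eqref{EqOckham} gives $y\wedge u'\leqslant a$ for some $a,u\in K_0$. Hence
\[
c_0\wedge y\leqslant(u'\vee u'')\wedge y\leqslant a\vee u''\in K_0.
\]
So $c_0\wedge y\in K_0$, which is equivalent to $y\in K_0$.

Suppose that $I_\infty\subseteq K_t$, where $t<n$. Let $a\in I$ and $aR_{I_\infty}y$. Then $y\wedge u'\leqslant a$ for some $u\in\overline{I_\infty}\subseteq K_t$. The element $v=c_t\wedge u$ lies in $\overline{I_t}$, and
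\[
(c_{t+1}\wedge y)\wedge v'
=c_{t+1}\wedge y\wedge(c_t'\vee u')
=c_{t+1}\wedge y\wedge u'\leqslant a.
\]
By \eqref{EqOckham}, we have proved that
\begin{equation}\label{EqStep}
a\in I,\quad aR_{I_\infty}y\quad\Longrightarrow\quad aR_{I_t}(c_{t+1}\wedge y).
\end{equation}
By \eqref{EqAnchors}, each $y\in I_\infty$ satisfies this hypothesis for some $a$, so $c_{t+1}\wedge y\in I_{t+1}$. Thus $I_\infty\subseteq K_{t+1}$, and the induction is complete.

Since $c_n=1$, the case $t=n-1$ of \eqref{EqStep} says that $aR_{I_\infty}\subseteq aR_{I_{n-1}}$ for all $a\in I$. As $R_{I_\infty}$ is transitive, this is \CD n.

\emph{Sharpness.}
Now allow any $n\in\Nbar$, and take $I=\{b_0\}$ in $L_n$. Let $Q$ be the set of all the points $q_j$, and put $w_t=b_t\cup Q$. The definition of $\sigma$ gives
\[
b_t'=w_t'=\{s,r\}\cup\{q_j\mid j>t+1\},\qquad w_t''\subseteq Q\subseteq w_t.
\]
In particular, the principal ideal $\mathord\downarrow w_t$ is closed. We claim that
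\[
b_t\in I_t\subseteq\mathord\downarrow w_t\qquad(t\leqslant n).
\]
This is clear for $t=0$. Assume it for some $t<n$. Since $b_{t+1}\cap b_t'=b_0$, formula \eqref{EqOckham} gives $b_{t+1}\in I_{t+1}$. If $y\in I_{t+1}$, then $b_0R_{I_t}y$ by \eqref{EqAnchors}, so $y\cap u'\subseteq b_0$ for some $u\subseteq w_t$. Hence $y\cap w_t'\subseteq\{r\}$, and $y$ omits $s$ and every $q_j$ with $j>t+1$. Being upward-closed, it also omits the corresponding points $p_j$. Thus $y\subseteq w_{t+1}$, proving the claim.

Finally, $p_{t+1}\in b_{t+1}\setminus w_t$, so $b_{t+1}\in I_{t+1}\setminus I_t$ for every $t<n$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
In view of Lemma~\ref{LemZero}, it remains to realize a given pair $(i,d)\in(\Nbar)^2$. Let
\[
V=\HSP(X_i\boxtimes L_d).
\]
By Theorems~\ref{ThmUnary} and~\ref{ThmOckham}, all members of $\HSP(X_i)$ and of $\HSP(L_d)$ satisfy both \CI i\ and \CD d. So do all members of $V$, by Lemma~\ref{LemProduct}(1) and~(3). Lemma~\ref{LemBounds} then bounds the ranks of $V$ by $i$ and $d$.

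By Lemma~\ref{LemProduct}(2), induction from $E_0\times\{0\}$ in $X_i\boxtimes L_d$ takes at least $i$ steps, and deduction from $\{(0,b_0)\}$ takes at least $d$ steps. Hence $V$ has rank pair $(i,d)$. If $i$ and $d$ are finite, then $X_i\boxtimes L_d$ has finitely many elements and finitely many basic operations.
\end{proof}

Table~\ref{TabFactors} records what each factor contributes.

\begin{table}[H]
\centering
\small
\caption{The two factors of the witness for $(i,d)\in(\Nbar)^2$.}
\label{TabFactors}
\begin{tabular}{@{}llll@{}}
\toprule
Factor & Conditions in its variety & Slow process & Result\\
\midrule
$X_i$ & \CI i, \CD1 & Induction from $E_0$ & \ref{ThmUnary}\\[3pt]
$L_d$ & \CI1, \CD d & Deduction from $\{b_0\}$ & \ref{ThmOckham}\\
\bottomrule
\end{tabular}
\end{table}

\begin{thebibliography}{9}

\bibitem{AU92}
P.~Agliano and A.~Ursini, \emph{Ideals and other generalizations of congruence classes}, J. Austral. Math. Soc. Ser. A \textbf{53} (1992), 103--115.

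\bibitem{Ber77}
J.~Berman, \emph{Distributive lattices with an additional unary operation}, Aequationes Math. \textbf{16} (1977), 165--171.

\bibitem{CGJMS}
E.~Caviglia, A.~Goswami, Z.~Janelidze, L.~Mesiti and V.~T.~Shaumbwa, \emph{From subtractive ideals of semirings to deductive and inductive sets in general algebras}, preprint (2026), arXiv:2602.01178.

\bibitem{GLP69}
G.~Gr\"atzer, H.~Lakser and J.~P\l onka, \emph{Joins and direct products of equational classes}, Canad. Math. Bull. \textbf{12} (1969), 741--744.

\bibitem{HM73}
J.~Hagemann and A.~Mitschke, \emph{On $n$-permutable congruences}, Algebra Universalis \textbf{3} (1973), 8--12.

\bibitem{Mal54}
A.~I.~Mal'tsev, \emph{On the general theory of algebraic systems} (Russian), Mat. Sb. (N.S.) \textbf{35(77)} (1954), 3--20.

\bibitem{Urq79}
A.~Urquhart, \emph{Distributive lattices with a dual homomorphic operation}, Studia Logica \textbf{38} (1979), 201--209.

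\end{thebibliography}

\end{document}
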